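\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\M{\mathcal M}
\def\O{\mathcal O}
\def\E{{\bf E}}
\def\KL{\mathrm{KL}}
\def\TV{\mathrm{TV}}
\def\dec{\mathrm{dec}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Completeness of decision-estimation bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A learner probes an unknown environment with a sequence of decisions and then has to name a good decision. The environment belongs to a given class, which is arbitrary. The number of rounds needed is bounded from below by the decision-estimation coefficient, and from above by this coefficient times an estimation term. The gap was previously closed, up to polynomial factors, for convex classes. The upper bound can be applied to any random cover of the class by convexified cells; let $K$ be its best value. We show that for every class of Bernoulli bandits $K$ lies between the sample complexity and its cube. For general observations, we show that $K$ is polynomially equivalent to the sample complexity of differentially private algorithms, pure or approximate, and to that of replicable algorithms. The polynomials depend on the class only through the Kullback--Leibler radius of one observation. The restriction to such algorithms is necessary: there is a reward maximization problem that is solved in one round, yet for which every cover is exponentially expensive.
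\end{abstract}

\section{Introduction}

In each of $T$ rounds a learner makes a decision and receives an observation, whose distribution depends on the decision and on an unknown model $M$. At the end the learner outputs a decision, which should be good for $M$, for example, nearly optimal in expected reward. All that is known is that $M$ belongs to a class $\M$. This is decision making with structured observations \cite{FKQR}. It includes bandits, episodic reinforcement learning and, when the decisions do not affect the observations, statistical estimation. We put no structure on $\M$, and ask what determines the smallest sufficient $T$.

The standard answer involves the decision-estimation coefficient (DEC) \cite{FKQR,FGH}. It is the value of a one-round game, and it gives a number $\gamma$ of rounds that exploration must cost. Between roughly $\gamma$ and $\gamma\ln|\M|$ rounds are needed. The authors of \cite{CFHQRX} call this gap one of the main open questions of the approach. They close it, up to polynomial factors, for convex classes, replacing $|\M|$ with a fractional covering number $N$. For general bandit classes, this number only places the sample complexity between $\ln N$ and about $N$, and both extremes occur \cite{CFHQRX,HW}.

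A more flexible upper bound was found in \cite{CR,LWZ}. One covers $\M$ by $e^d$ cells, takes the convex hull of each cell, and pays $\gamma d$ rounds, where $\gamma$ now comes from the DEC of the union of the hulls. Large cells make estimation cheap and exploration expensive. How to characterize this trade-off is left open in \cite{LWZ}. In particular, it was not known whether a class that is easy to learn must have a good cover. Write $K$ for the smallest value of $\gamma d$ when the cover may be drawn at random.

{\bf The main result} is that, for every class, $K$ is polynomially equivalent to the number of rounds needed by a differentially private learner, and to the number needed by a replicable one. The polynomials do not involve the number of models, decisions or observations, but only the Kullback--Leibler radius of a single observation. Thus one quantity characterizes private and replicable learning in all interactive problems.

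This tells us when the gap can be closed for unrestricted learners. For bandits privacy is cheap, so $K$ characterizes the ordinary sample complexity of every class, convex or not. With Bernoulli rewards we obtain $T\lesssim K\lesssim T^3$, and the exponent cannot be made smaller than~2. With rich observations, on the other hand, $K$ can be exponentially too large. We arrive at the following {\bf criterion for using covers}:

{\em If the decisions of a learner can be made private at a polynomial cost, then only a polynomial is lost by looking for a cover. If they cannot, then no cover gives a polynomial bound.}

\noindent{\bf Related work.}
The algorithm that we attach to a cover is exploration by optimization \cite{LS,FRSS}. Its non-private guarantee is essentially that of \cite{CR,LWZ}, and we prove it again because we need a form that can be made private. The lower bounds in \cite{CR} are for an adversary that moves inside a given cell, whereas our environment is fixed and the cells are to be found. The same work treats local privacy, and relates the fractional covering number to learnability under joint privacy. For upper bounds on private reinforcement learning with function approximation see \cite{HZ}, and for obstacles to characterizing bandits by a combinatorial dimension see \cite{BPDS}.

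Outside of interactive problems, pure private PAC learning is characterized by random covers with hypotheses \cite{BNS1}, and approximate privacy is equivalent to replicability \cite{BGH,KKMV}. Theorem~\ref{th:main} contains interactive counterparts of both facts. Random partitions into subcubes characterize randomized query complexity up to a square \cite{JLV}; Theorem~\ref{th:bandit} is a noisy relative of that result. The replacement of tests on several observations by many tests on one observation appears in \cite{FG}, for statistical queries.

\section{Preliminaries}\label{s:pre}

The set $\Pi$ of decisions is countable and the set $\O$ of observations is finite. A {\em kernel} $Q$ assigns a distribution $Q_\pi$ on $\O$ to every $\pi\in\Pi$. A {\em model} $M$ is a kernel together with a set $G_M\subset\Pi$ of good decisions. In reward maximization, $G_M$ consists of the decisions that are optimal up to a given accuracy. The class $\M$ is any set of models. We fix a kernel $R$ and a number $C\ge1$ such that
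\begin{equation}\label{eq:C}
 \KL(M_\pi\|R_\pi)\le C\quad\text{for all }M\in\M,\ \pi\in\Pi.
\end{equation}
One can always take $C=1+\ln|\O|$.

We write $Pf$ for the integral of $f$ with respect to $P$, and $q\otimes Q$ for the law of $(\pi,o)$ when $\pi\sim q$ and $o\sim Q_\pi$. The squared Hellinger distance is $H^2(a,b):=\sum(\sqrt a-\sqrt b)^2$. It is subadditive over products, and $\TV^2\le H^2\le\min\{2\TV,\KL\}$. For kernels, $H_q^2(P,Q):=\sum_\pi q(\pi)H^2(P_\pi,Q_\pi)$. The letter $c$ stands for absolute constants.

A deterministic $T$-round algorithm is a map from $\bigcup_{t=0}^T\O^t$ to $\Pi$. Under $M$ it makes decisions $\pi_1,\dots,\pi_T$, observes $o_t\sim M_{\pi_t}$, and outputs $\pi_{T+1}$. There are countably many such maps. An {\em algorithm} is a distribution over them, and the map drawn is its {\em seed}; any randomized strategy takes this form if its coins are tossed in advance. The {\em decision sequence} is $(\pi_1,\dots,\pi_{T+1})$. The {\em error} is the supremum over $M\in\M$ of the probability that $\pi_{T+1}\notin G_M$. Let $T(\beta)$ be the least $T\ge1$ for which some algorithm has error at most $\beta$.

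The next two notions are the usual ones for bandits \cite{MT,ILPS,EKK}, with the privacy parameter $\varepsilon$ set to~1.

\begin{definition}
For a table $x=(x_1,\dots,x_T)$ with rows $x_t\in\O^\Pi$, let $A(x)$ be the law of the decision sequence when the algorithm observes $o_t=x_t(\pi_t)$. The algorithm is {\em $\delta$-private} if $A(x)(E)\le e\,A(x')(E)+\delta$ for all events $E$ and all $x,x'$ that differ in one row. It is {\em $\zeta$-replicable} if, for every $M\in\M$, two runs with the same seed and independent observations have different decision sequences with probability at most~$\zeta$.
\end{definition}

A {\em mixture} $\mu$ is a finitely supported distribution on $\M$. It has the kernel $\mu_\pi:=\sum_M\mu(M)M_\pi$ and the loss $\ell_\mu(\pi):=\mu\{M:\pi\notin G_M\}$. For a distribution $p$ on $\Pi$ put $\ell_\mu(p):=p\,\ell_\mu$. A model is identified with the mixture concentrated on it.

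\begin{definition}
For a finite family $\Psi$ of subsets of $\M$, called cells, define
$$
\dec_\gamma(\Psi):=\sup_Q\inf_{p,q}\sup\bigl\{\ell_\mu(p):\ \mu\text{ is supported on one cell},\ H^2_q(\mu,Q)\le1/\gamma\bigr\},
$$
where $Q$ ranges over kernels, $p$ and $q$ over distributions on $\Pi$, and $\sup\emptyset=0$. For $\gamma,d\ge1$, a {\em $(\gamma,d,\beta)$-cover} is a random family $\Psi$, taking countably many values and having at most $e^d$ cells, such that
$$
\E\,\dec_\gamma(\Psi)+{\bf P}(M\text{ lies in no cell of }\Psi)\le\beta\quad\text{for all }M\in\M.
$$
Let $K(\beta)$ be the infimum of $\gamma d$ over all $(\gamma,d,\beta)$-covers.
\end{definition}

This is the constrained DEC of \cite{FGH}, taken for the union of the convex hulls of the cells, with an unrestricted reference kernel $Q$. Cells that are single models correspond to the bound $\gamma\ln|\M|$. Cells of the form $\{M:\pi\in G_M\}$, with $\pi$ sampled from a fractional cover, correspond to the bound of \cite{CFHQRX}.

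\section{Main result}\label{s:main}

Covers, private algorithms and replicable algorithms can be turned into one another at a polynomial cost, with an arbitrarily small increase of the error.

\begin{theorem}\label{th:main}
Let $\M$ be any class satisfying \eqref{eq:C}, and let $\beta\in[0,1)$ and $\zeta\in(0,1)$.
\begin{itemize}
\item[(i)] If there is a $(\gamma,d,\beta)$-cover, then $T(\beta+\zeta)\le c\gamma d/\zeta$. Moreover, there is a $0$-private algorithm with error at most $\beta+\zeta$ and at most $cC\gamma^5d^2/\zeta^5$ rounds.
\item[(ii)] If there is a $\delta$-private $T$-round algorithm with error at most $\beta$, where $\delta\le\zeta^2/(1024\,T^3)$, then there is a $\zeta$-replicable algorithm with error at most $\beta$ and at most $cT^4/\zeta^2$ rounds.
\item[(iii)] If there is a $\zeta$-replicable $T$-round algorithm with error at most $\beta$, then there is a $(73T,\ cC^2T^4,\ \beta+5\zeta)$-cover.
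\end{itemize}
\end{theorem}

Let us first explain informally how an algorithm gives rise to a cover. Once the seed of a replicable algorithm is fixed, a typical model has one decision sequence that it produces with high probability. It is tempting to make one cell for each sequence. There are not too many of these, since the sequences are disjoint events and each has a non-negligible probability under $R$. The DEC seems to be small as well. Given $Q$, we follow its own sequence for as long as that is likely under $Q$. A model whose sequence leaves this path must differ from $Q$ at some decision on the path.

The difficulty is that the DEC concerns mixtures. The probability of a sequence is a polynomial of degree $T$ in the kernel, so it can be large for each of several models and small for their average. We therefore split each cell further, into convex pieces on which this polynomial is almost constant. Balls in total variation would be too numerous. We use instead a weaker seminorm, which sees only the one-observation sections of the relevant event. In this seminorm a distribution can be estimated from polynomially many observations. Consequently, well-separated distributions again own disjoint events of non-negligible $R$-probability, and a greedy choice of centres must soon stop.

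\begin{proof}
{\em Step 1: one round of exploration.}
Fix a non-empty family $\Psi$ of non-empty cells, and put $\alpha:=\dec_\gamma(\Psi)$. We claim that for every distribution $w$ on $\Psi$ there are distributions $p,q$ on $\Pi$ and functions $g_\psi:\Pi\times\O\to[3/4,3/2]$ such that
\begin{equation}\label{eq:exo}
 \ell_M(p)\le\alpha+\zeta/4+11\gamma\,(q\otimes M)r_\psi\quad\text{for all }\psi\in\Psi,\ M\in\psi,
\end{equation}
where $r_\psi:=\ln g_\psi+1-\bar g$ and $\bar g:=\sum_\psi w(\psi)g_\psi$. Note that $|r_\psi|\le1$.

Let $D_\psi$ be the closure, in the product topology, of the set of pairs (kernel, loss) of the mixtures on $\psi$. It is compact and convex. An opponent chooses a distribution $\lambda$ on $\Psi$ and points $(P^\psi,\ell^\psi)\in D_\psi$, and receives
$$
\Phi:=\sum_\psi\lambda(\psi)\bigl[p\,\ell^\psi-11\gamma\,(q\otimes P^\psi)r_\psi\bigr].
$$
This payoff is affine and continuous in $(\lambda(\psi)P^\psi,\lambda(\psi)\ell^\psi)_\psi$, which ranges over a compact convex set. It is convex in $(p,q,(qg_\psi)_\psi)$, since $(s,t)\mapsto s\ln(t/s)$ is concave. By the minimax theorem \cite{Fan}, it suffices to achieve $\Phi\le\alpha+\zeta/8$ when the opponent moves first.

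Put $Q:=\sum_\psi\lambda(\psi)P^\psi$, and take $p,q$ for which the inner supremum in the definition of the DEC is at most $\alpha+\zeta/8$. Losses are at most 1, so
\begin{equation}\label{eq:offset}
 p\,\ell^\psi\le\alpha+\zeta/8+\gamma H_q^2(P^\psi,Q)
\end{equation}
holds for mixtures on $\psi$ and, by continuity, on all of $D_\psi$. Fix $\psi$ and $\pi$, and write $a:=P^\psi_\pi$ and $b:=Q_\pi$. Define $u:=(a-b)/(a+b)$, with $0/0=0$, and $D:=\sum(a-b)^2/(a+b)$. Then $H^2(a,b)\le D\le2$, and the integrals of $u$ satisfy $au=-bu=D/2$ and $au^2\le D$. Let
$$
z:=(u+D/2)/4\in[-1/4,1/2],\qquad g_\psi(\pi,\cdot):=1+z.
$$
We have $bz=0$, $az=D/4$ and $az^2\le(D+3D^2/4)/16\le5D/32$. As $\ln(1+z)\ge z-z^2$, this gives
$$
 P^\psi_\pi\ln g_\psi(\pi,\cdot)\ge3D/32\ge H^2(P^\psi_\pi,Q_\pi)/11,\qquad Q_\pi g_\psi(\pi,\cdot)=1.
$$
By the last equality, $\sum_\psi\lambda(\psi)(q\otimes P^\psi)(1-\bar g)=(q\otimes Q)(1-\bar g)=0$. Together with \eqref{eq:offset} this yields $\Phi\le\alpha+\zeta/8$, and the claim follows.

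\smallskip
{\em Step 2: proof of (i).}
Draw $\Psi$ from the cover; if it covers no model, act arbitrarily. The algorithm works in $n:=\lceil44\gamma d/\zeta\rceil$ epochs, starting from the uniform distribution $w_1$ on $\Psi$. In epoch $t$ it takes $p_t,q_t,g_{t,\psi},r_{t,\psi}$ given by Step~1 for $w_t$. It then produces a distribution $S_t$ on $\Pi\times\O$, in a way specified below, and sets
$$
w_{t+1}(\psi)\propto w_t(\psi)\exp(S_t\ln g_{t,\psi}).
$$
The output is drawn from $\frac1n\sum_tp_t$.

By Jensen's inequality the normalizer is at most $S_t\bar g_t\le\exp(S_t\bar g_t-1)$. Hence $\ln w_{t+1}(\psi)-\ln w_t(\psi)\ge S_tr_{t,\psi}$, and so $\sum_tS_tr_{t,\psi}\le d$ for every $\psi$. If the true model $M$ lies in a cell $\psi$, then by \eqref{eq:exo} the probability of a bad output is at most
\begin{equation}\label{eq:err}
 \alpha+\frac\zeta2+\frac{11\gamma}n\sum_{t=1}^n\E\,(q_t\otimes M-S_t)r_{t,\psi}.
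\end{equation}
For the first statement, play one decision from $q_t$ and let $S_t$ be the point mass at the resulting pair $(\pi,o)$. The sum in \eqref{eq:err} vanishes, and averaging over $\Psi$ gives the bound on $T(\beta+\zeta)$.

For the second statement we obtain $S_t$ by private multiplicative weights \cite{HLM}. Drop the index $t$, and put
$$
P:=q\otimes M,\quad S^0:=q\otimes R,\quad \eta:=\zeta/(44\gamma),\quad k:=\lceil2C/\eta^2\rceil,\quad m:=\lceil8d/\eta^2\rceil.
$$
For $i=1,\dots,k$, play $m$ decisions drawn independently from $q$, and let $\hat P^i$ be the empirical distribution of these $m$ pairs. Select a cell $\psi_i$ with probability proportional to $\exp\bigl(m(\hat P^i-S^{i-1})r_{\psi_i}/4\bigr)$, and let $S^i\propto\exp(\eta r_{\psi_i})S^{i-1}$. Finally, let $S$ be the average of $S^0,\dots,S^{k-1}$.

Given the table, the probability of any record of decisions and selected cells is a product of conditional probabilities. A given row enters only one factor, that of a selection, and changes each exponent there by at most $1/2$. Thus the algorithm is $0$-private.

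The expected value of $(\hat P^i-S^{i-1})r_{\psi_i}$ over the selection is within $4d/m$ of the maximum over cells. Also, $\E\max_\psi(\hat P^i-P)r_\psi\le\sqrt{2d/m}$. Therefore, conditionally on the earlier batches and selections,
$$
\E\,(P-S^{i-1})r_{\psi_i}\ge\max_\psi(P-S^{i-1})r_\psi-\eta.
$$
On the other hand, Hoeffding's lemma gives
$$
\KL(P\|S^{i-1})-\KL(P\|S^i)\ge\eta(P-S^{i-1})r_{\psi_i}-\eta^2/2.
$$
Since $\KL(P\|S^0)\le C$, the average over $i$ of $(P-S^{i-1})r_{\psi_i}$ is at most $C/(\eta k)+\eta/2\le\eta$. Hence $\E(P-S)r_\psi\le2\eta$ for every $\psi$, and \eqref{eq:err} is at most $\alpha+\zeta$. The number of rounds is $nkm\le cC\gamma^5d^2/\zeta^5$.

\smallskip
{\em Step 3: proof of (ii).}
Let $m:=\lceil3072\,T^3/\zeta^2\rceil$. Fix $M$, and let $y=(y_{t,j})_{t\le T,\,j\le m}$ consist of independent rows with law $\bigotimes_\pi M_\pi$. Define
$$
B(y):=m^{-T}\sum_{j_1,\dots,j_T}A(y_{1,j_1},\dots,y_{T,j_T}).
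$$
Then $L:=\E B(y)$ is the law of the decision sequence of the private algorithm under $M$. We first show that $B(y)$ is close to $L$.

Fix $(t,j)$ and write $B(y)=(1-1/m)X+Y/m$, where $Y$ is the average of the terms with $j_t=j$ and $X$ is the average of the others. Only $Y$ depends on $y_{t,j}$. By privacy, $Y(E)\le eX(E)+\delta$ for all $E$. Thus $Y^\circ:=\min\{Y,eX\}$ differs from $Y$ by a measure of mass at most $\delta$. With $B^\circ:=(1-1/m)X+Y^\circ/m$ we have, pointwise,
$$
(\sqrt{B(y)}-\sqrt{B^\circ})^2\le(Y-Y^\circ)/m,\qquad(\sqrt{B^\circ}-\sqrt X)^2\le(e-1)^2X/m^2.
$$
So $H^2(B(y),X)\le2\delta/m+6/m^2$. It follows that the laws $B(y)$ before and after a change of $y_{t,j}$ are at squared Hellinger distance at most $8\delta/m+24/m^2$. Apply the Efron--Stein inequality to $\sqrt{B(y)(s)}$ and sum over the sequences $s$. For an independent copy $y'$ of $y$ we obtain
$$
\E H^2(B(y),B(y'))\le8T\delta+24T/m\le\zeta^2/(64T^2),
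$$
and therefore, by convexity,
\begin{equation}\label{eq:conc}
 \E\,\TV(B(y),L)\le\zeta/(8T).
\end{equation}

The new algorithm repeats each of its decisions $m$ times, and regards the observations in block $t$ as the entries $y_{t,j}(\pi_t)$. After block $t$ it can compute the conditional law $a$ of $\pi_{t+1}$ given $\pi_1,\dots,\pi_t$ under $B(y)$, because this law depends on the observed entries only. It takes as $\pi_{t+1}$ the minimizer of $\xi_{t,\pi}/a(\pi)$, where the $\xi_{t,\pi}$ are independent standard exponential variables that form the seed. The minimizer has law $a$. Hence $(\pi_1,\dots,\pi_{T+1})$ has law $B(y)$ given $y$, and law $L$ unconditionally. In particular, the error is unchanged.

We use the standard correlated sampling bound: the minimizers for two laws $a,b$ differ with probability at most $2\TV(a,b)$. Indeed, both equal $\pi$ with probability
$$
\Bigl(\sum_{\pi'}\max\Bigl\{\frac{a(\pi')}{a(\pi)},\frac{b(\pi')}{b(\pi)}\Bigr\}\Bigr)^{-1}\ge\frac{\min\{a(\pi),b(\pi)\}}{1+\TV(a,b)}.
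$$
Let $s^*$ be the sequence obtained from the same $\xi$ and the conditional laws of $L$. It depends on the seed and on $M$, but not on the observations. The first decision of the algorithm is that of $s^*$. Given $y$, the probability that the first disagreement with $s^*$ occurs at position $t+1$ is at most
$$
2\sum_{u\in\Pi^t}L(u)\,\TV\bigl(B(y)(\cdot\,|u),L(\cdot\,|u)\bigr)\le4\,\TV(B(y),L).
$$
By \eqref{eq:conc}, one run departs from $s^*$ with probability at most $\zeta/2$. Two runs thus differ with probability at most $\zeta$, and the number of rounds is $mT$.

\smallskip
{\em Step 4: proof of (iii), the cells.}
We will use the following form of Fano's inequality twice. If $\KL(P_j\|P_0)\le D$ and $P_j(A_j)\ge1/2$ for disjoint events $A_1,\dots,A_N$, then
\begin{equation}\label{eq:count}
 N\le4e^{2D}.
\end{equation}
Indeed, data processing gives $D\ge\frac12\ln(1/P_0(A_j))-\ln2$, so each $P_0(A_j)$ is at least $e^{-2D}/4$. (A greedy selection from an arbitrary class, controlled by the reference probabilities of disjoint sets, is also used in \cite{Ryabko} to construct mixture predictors.)

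Fix the seed. For a kernel $Q$ and a sequence $u$ of at most $T+1$ decisions, let $F_u(Q)$ be the probability under $Q$ that the decision sequence begins with $u$. For $s\in\Pi^{T+1}$ put
$$
\M_s:=\{M\in\M:\ F_s(M)\ge3/4,\ s_{T+1}\in G_M\}.
$$
For a given $M$, let $F^*:=\max_sF_s(M)$. Two runs differ with probability $1-\sum_sF_s(M)^2\ge1-F^*$, so that $\E(1-F^*)\le\zeta$, the expectation being over the seed. Thus $F^*<3/4$ has probability at most $4\zeta$. If the most likely sequence ends in a bad decision, then the algorithm errs with conditional probability at least $F^*$; such seeds therefore have probability at most $\beta+\zeta$. Altogether, $M$ lies in no $\M_s$ with probability at most $\beta+5\zeta$.

By the chain rule, the laws of the observation sequence under $M$ and under $R$ are at divergence at most $TC$. By \eqref{eq:count}, at most $4e^{2TC}$ of the sets $\M_s$ are non-empty.

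Fix such an $s$, and let $E\subset\O^T$ be the set of observation sequences that produce it. Then $F_s(Q)=(Q_{s_1}\otimes\dots\otimes Q_{s_T})(E)$. For $t\le T$ and $z\in\O^{T-1}$, let $E_{t,z}\subset\O$ be the section of $E$ obtained by fixing the coordinates other than $t$ to $z$. On signed measures $\sigma$ on $\O$ define the Orlicz seminorm
$$
\|\sigma\|_t:=\inf\bigl\{\theta>0:\ \E_z\exp\bigl(\sigma(E_{t,z})^2/\theta^2\bigr)\le2\bigr\},\qquad z\sim R^{(t)}:=\bigotimes_{i\le T,\ i\ne t}R_{s_i}.
$$
Put $m:=\lceil6912\,T^3C\rceil$ and $\rho:=\sqrt{3/m}$. Let $\hat P$ be the empirical distribution of $m$ independent draws from a distribution $P$ on $\O$. By Hoeffding's inequality, $\E\exp\bigl(m(\hat P-P)(E_{t,z})^2\bigr)\le3$ for every $z$. So with probability at least $1/2$ the $z$-average of this exponential is at most~6. Since $6^{1/3}<2$, Jensen's inequality then gives
\begin{equation}\label{eq:est}
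 \|\hat P-P\|_t\le\rho\quad\text{with probability at least }1/2.
\end{equation}

Select greedily points $P_1,P_2,\dots$ of the set $\{M_{s_t}:M\in\M_s\}$, each at $\|\cdot\|_t$-distance more than $2\rho$ from the preceding ones. The events $\{\|\hat P-P_j\|_t\le\rho\}\subset\O^m$ are disjoint, and $\KL(P_j^m\|R_{s_t}^m)\le mC$. By \eqref{eq:est} and \eqref{eq:count}, the selection stops after at most $4e^{2mC}$ points. The balls of radius $2\rho$ around them cover the set.

A cell is specified by $s$ and one such ball for each $t$. It consists of the $M\in\M_s$ for which every $M_{s_t}$ lies in the specified ball. The cells cover $\bigcup_s\M_s$, and their number is at most
$$
4e^{2TC}(4e^{2mC})^T\le\exp(cC^2T^4).
$$

\smallskip
{\em Step 5: proof of (iii), the DEC.}
Let $\mu$ be a mixture on a cell contained in $\M_s$, and let $M$ belong to this cell. Balls are convex, so $\sigma_t:=\mu_{s_t}-M_{s_t}$ satisfies $\|\sigma_t\|_t\le4\rho$. Replacing the factors of the product one at a time, we get
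$$
F_s(\mu)-F_s(M)=\sum_{t=1}^T\E_{z\sim W_t}\sigma_t(E_{t,z}),\qquad W_t:=\bigotimes_{i<t}\mu_{s_i}\otimes\bigotimes_{t<i\le T}M_{s_i}.
$$
By convexity of the divergence, $\KL(W_t\|R^{(t)})\le(T-1)C$. The Donsker--Varadhan inequality gives
$$
\E_{z\sim W_t}\sigma_t(E_{t,z})^2\le16\rho^2\bigl((T-1)C+\ln2\bigr)\le16\rho^2TC.
$$
Hence $|F_s(\mu)-F_s(M)|\le4\rho T^{3/2}C^{1/2}\le1/12$, and
\begin{equation}\label{eq:mix}
 F_s(\mu)\ge2/3.
\end{equation}

Now take any kernel $Q$. Of any two sequences $u$ with $F_u(Q)>1/2$, one extends the other. Such sequences exist, since the first decision is fixed by the seed. Let $u$ be the longest one. Let $q$ be the law of a uniformly chosen entry of $u$, and let $p$ be concentrated on the last entry.

If $s=u$, then $\ell_\mu(p)=0$. Otherwise, let $v=(s_1,\dots,s_{t+1})$ be the shortest prefix of $s$ that is not a prefix of $u$. Then $F_v(Q)\le1/2$, while $F_v(\mu)\ge2/3$ by \eqref{eq:mix}. These are the probabilities of one event under $\bigotimes_{i\le t}Q_{s_i}$ and $\bigotimes_{i\le t}\mu_{s_i}$. Therefore $\sum_{i\le t}H^2(\mu_{s_i},Q_{s_i})\ge1/36$. The decisions $s_1,\dots,s_t$ are the first $t$ of at most $2T$ entries of $u$, so $H_q^2(\mu,Q)\ge1/(72T)$. Thus $\dec_{73T}(\Psi)=0$ for the family $\Psi$ constructed from any seed, which completes the proof.
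\end{proof}

\section{Closing the gap for bandits}\label{s:bandit}

By Theorem~\ref{th:main}, $K$ characterizes the ordinary sample complexity whenever privacy has a polynomial cost. We show that this is so if the distribution at each single decision is easy to estimate, however complicated the class may be as a whole.

{\noindent\bf Simple observations.} Let $h(\eta)\ge1$ be such that, for each $\pi$, the set $\{M_\pi:M\in\M\}$ is covered by $e^{h(\eta)}$ total variation balls of radius $\eta$, centred at probability distributions.

\begin{proposition}\label{p:simple}
Let $T:=T(\beta)$ and $h:=h(\zeta/(5T))$. There is a $0$-private algorithm with error at most $\beta+\zeta$ and at most $chT^3/\zeta^2$ rounds. Consequently, $K(\beta+6\zeta)$ is bounded by a universal polynomial in $T$, $C$, $h$ and $1/\zeta$.
\end{proposition}

\begin{proof}
We simulate each observation by private hypothesis selection \cite{BKSW}. Put $\eta:=\zeta/(5T)$ and $m:=\lceil6h/\eta^2\rceil$. When the given algorithm asks for $\pi$, play $\pi$ for $m$ rounds and form the empirical distribution $\hat P$. Let $\mathcal Y$ consist of the sets $\{Z>Z'\}$, for centres $Z,Z'$ of the balls at $\pi$, and put $J(Z):=\max_{E\in\mathcal Y}|Z(E)-\hat P(E)|$. Select a centre $Z$ with probability proportional to $e^{-mJ(Z)/2}$, and pass a draw from $Z$ to the algorithm. One observation changes each exponent by at most $1/2$, so the simulation is $0$-private.

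Let $Z^*$ be a centre within $\eta$ of $M_\pi$. Hoeffding's inequality for the at most $e^{2h}$ sets in $\mathcal Y$ gives $\E J(Z^*)\le\eta+\sqrt{(2h+1)/(2m)}\le3\eta/2$. Moreover, $\E J(Z)\le\E J(Z^*)+2h/m$ and $\TV(Z,Z^*)\le J(Z)+J(Z^*)$. Hence $\E\,\TV(Z,M_\pi)\le5\eta$, and the error increases by at most $5\eta T=\zeta$. The last statement follows from parts (ii) and (iii) of Theorem~\ref{th:main}.
\end{proof}

For instance, consider unit-variance Gaussian rewards with means in $[0,1]$, rounded to any finite grid. Whatever the class and the grid, one can take $C=1$ and $h(\eta)=1+\ln(1/\eta)$.

{\noindent\bf Bounded rewards.} Suppose next that $\O=\{0,1\}$, so that a kernel is given by its mean function $f:\Pi\to[0,1]$. This case also gives the sample complexity for arbitrary reward distributions on $[0,1]$ with mean function in a given class, as in \cite{HW}: a reward $x$ can be replaced with a coin of bias $x$. Here a direct construction gives a better exponent.

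\begin{theorem}\label{th:bandit}
If $\O=\{0,1\}$, then for every class $\M$, all $\beta\in[0,1)$ and all $\zeta\in(0,1)$,
$$
T(\beta+\zeta)\le cK(\beta)/\zeta\qquad\text{and}\qquad K(\beta+\zeta)\le448\,T(\beta)^3/\zeta^2.
$$
\end{theorem}

\begin{proof}
The first inequality is in Theorem~\ref{th:main}. For the second, take an algorithm with $T:=T(\beta)$ rounds and error at most $\beta$. Put $\theta:=\zeta/(7T)$, $J:=\lceil1/\theta\rceil$ and $B:=56T^2/\zeta^2$. Draw the seed and, independently, thresholds $U_1,\dots,U_T$ uniform on $\{(j-1/2)/J:1\le j\le J\}$. The {\em run on $f$} is obtained by answering the decision $\pi_t$ with $y_t:=1$ if $U_t<f(\pi_t)$, and with $y_t:=0$ otherwise. Its {\em margins} are $m_t:=|U_t-f(\pi_t)|$. For $y\in\{0,1\}^T$, let the cell $\psi_y$ consist of the models whose run has the answers $y$, has a good output, and satisfies
\begin{equation}\label{eq:margin}
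 \sum_{t=1}^Tm_t^{-2}\le B.
\end{equation}

For a fixed model, the law of the run is within $T\theta/2$ in total variation of the law of a real run. Since $U_t$ is independent of $\pi_t$, we have ${\bf P}(m_t<\theta)\le3\theta$ and
$$
\E[m_t^{-2};\,m_t\ge\theta]\le\frac2J\sum_{j\ge0}(\theta+j/J)^{-2}\le4/\theta.
$$
So the model lies in no cell with probability at most $\beta+T\theta/2+3T\theta+4T/(\theta B)=\beta+\zeta$. There are $2^T$ cells, and it remains to show that $\dec_{8B}=0$.

The answers $y$ fix the decisions, and prescribe the side of $U_t$ on which $f(\pi_t)$ lies. On each side the function $m_t^{-2}$ is convex in $f$. Hence the mean function $f$ of any mixture $\mu$ on $\psi_y$ also has the answers $y$ and satisfies \eqref{eq:margin}.

Take a kernel $Q$, whose mean function $\bar f$ has a run with answers $\bar y$, decisions $\pi_t$ and margins $\bar m_t$. Put $a_t:=\min\{\bar m_t^{-2},4B\}$. Let $\tau$ be the first $t$ with $a_1+\dots+a_t\ge4B$, or $\tau:=T$ if there is none. Then $a_1+\dots+a_\tau<8B$. Let $q$ choose $\pi_t$, $t\le\tau$, with probability proportional to $a_t$, and let $p$ be concentrated on $\pi_{T+1}$.

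If $y=\bar y$, then $\ell_\mu(p)=0$. Otherwise, let $t$ be the first index with $y_t\ne\bar y_t$; the two runs share their first $t$ decisions. We find an $i\le\tau$ such that
\begin{equation}\label{eq:sep}
 |f(\pi_i)-\bar f(\pi_i)|\ge a_i^{-1/2}=\max\{\bar m_i,(4B)^{-1/2}\}.
\end{equation}
If $t\le\tau$, take $i=t$. The two means are separated by $U_t$, so they differ by $m_t+\bar m_t\ge B^{-1/2}+\bar m_t$. If $t>\tau$, then $\sum_{i\le\tau}m_i^{-2}\le B\le\sum_{i\le\tau}a_i/4$. Thus $m_i\ge2a_i^{-1/2}$ for some $i\le\tau$, and the means at $\pi_i$ differ by at least $m_i-\bar m_i\ge a_i^{-1/2}$. From \eqref{eq:sep} we get $H_q^2(\mu,Q)\ge q(f-\bar f)^2>1/(8B)$. We have constructed an $(8B,T,\beta+\zeta)$-cover.
\end{proof}

\section{Examples}\label{s:ex}

In the first two examples rewards are Bernoulli, and the only good decision is the arm with mean~1.

\noindent{\bf A labelled tree.}
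The arms are the nodes of a complete binary tree of depth $n$. A model labels the internal nodes with bits, in an arbitrary way, and the mean of such a node is half of its label. The leaf reached by following the labels has mean 1, and the other leaves have mean 0. Both $\ln|\M|$ and the fractional covering number are of order $2^n$. Convexifying the whole class does not help. Indeed, an equal mixture of a labelling and its complement has mean $1/4$ at every internal node, which leaves a search for two leaves among $2^n$. So the upper bounds of \cite{FGH,CFHQRX,HW} are all exponential in $n$.

Now group the models by their good leaf. Given $Q$, follow the path obtained by rounding its means to $\{0,1/2\}$. Let $q$ be uniform on the internal nodes of this path, and output its leaf. A mixture on any other cell differs from $Q$ by at least $1/4$ at the node where the paths part. Hence $K(0)\le17n^2$. Theorem~\ref{th:bandit} says that a comparable grouping exists for every class that can be learned quickly.

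\noindent{\bf A square can be lost.}
Let the models be the pairs $(i,j)$ with $i\le n$ and $j\in\{0,1\}^n$, where $n\ge4$. There are arms $a_1,\dots,a_n$, of which $a_i$ has mean $1/2$ and the others have mean 0. There are arms $b_1,\dots,b_n$ with means $j_1/2,\dots,j_n/2$. Finally, each pair has an arm of its own, with mean 1 under that pair and 0 otherwise. Sampling the first $2n$ arms gives $T(1/8)\le cn\ln n$.

A $(\gamma,d,1/4)$-cover has a realization $\Psi$ with $\dec_\gamma(\Psi)\le1/4$ that covers at least $3/4$ of the models. No cell contains two models, as is seen by taking $Q$ to be their equal mixture. Thus $d\ge n\ln2$. Choose $j$ for which at least $3n/4$ of the pairs $(i,j)$ are covered. Let $Q$ have the means $j_l/2$ on the arms $b_l$, and 0 elsewhere. For any $p,q$, one of these covered pairs has $H^2_q$-distance at most $8/n$ from $Q$ and loss at least $1/2$. Thus $\gamma>n/8$, and $K(1/4)$ is at least of order $n^2$. The exponent 3 in Theorem~\ref{th:bandit} therefore cannot be replaced with a number below 2.

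\noindent{\bf Composite hypothesis testing.}
Let $\Pi=\{0,1\}$, let the observations not depend on the decision, and let each model have one correct answer. Suppose that $T$ observations suffice for error $1/3$. A majority vote over a constant number of repetitions is replicable, with error as small as we wish. By Theorem~\ref{th:main}(iii) and its proof, the two hypotheses have a random cover by $\exp(cC^2T^4)$ cells, missing each model with small probability, such that the convex hulls of cells with different answers are at squared Hellinger distance at least $1/(cT)$. In this sense, the classical method of testing between convex pieces applies to every testable pair of hypotheses.

\section{Relation to unrestricted learning with rich observations}\label{s:not}

One may hope to replace $h$ in Proposition~\ref{p:simple} with $\ln|\O|$, or to drop it. Neither is possible, even when rewards are observed.

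\begin{theorem}\label{th:not}
For every $k\ge16$ there is a reward maximization problem in which $\ln|\Pi|$, $\ln|\O|$ and $C$ are at most $c\ln k$, such that $T(0)=1$ and $K(1/4)\ge k/36$.
\end{theorem}

\begin{proof}
Let $\Pi:=\{1,\dots,k\}^2$ and $\O:=\Pi\times\{0,1\}$. A model is a map $\sigma$ from $\{1,\dots,k\}$ to itself, and its set $G_\sigma$ of good decisions is its graph. The observation is a pair: a uniform point $x$ of $G_\sigma$, and the reward, which is 1 if the decision is in $G_\sigma$ and 0 otherwise. Outputting the first observed point gives $T(0)=1$.

Given a $(\gamma,d,1/4)$-cover, average over a uniform $\sigma$ to find a realization $\Psi$ with $\dec_\gamma(\Psi)\le1/4$ that covers at least $3/4$ of the models. Let $Q$ give a uniform point of $\Pi$ and reward 0, and take any $p,q$. The averages of $p(G_\sigma)$ and $q(G_\sigma)$ are $1/k$. By Markov's inequality, at least half of the models are covered and have both quantities at most $8/k$. Those of them that lie in some one cell make up a fraction at least $e^{-d}/2$ of all models. Let $\mu$ be uniform on this set. Then $\ell_\mu(p)\ge1/2$.

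The divergence of $\mu$ from the uniform distribution on maps is at most $d+\ln2\le2d$. The latter distribution is a product, so the divergences of the $k$ marginals from uniform sum to at most $2d$. Hence the law $\nu$ of $x$ under $\mu$ is at divergence at most $2d/k$ from the uniform law on $\Pi$. Also, $\mu_\pi$ is within $\mu\{\sigma:\pi\in G_\sigma\}$ in total variation of $\nu$ with reward 0. Therefore
$$
H_q^2(\mu,Q)\le4\sum_\sigma\mu(\sigma)q(G_\sigma)+4d/k\le36d/k.
$$
If $\gamma d\le k/36$, it follows that $\dec_\gamma(\Psi)\ge1/2$, a contradiction.
\end{proof}

Thus $K$ can be exponential in $T(0)+C+\ln|\Pi|+\ln|\O|$. The learner in this problem succeeds by copying an observation into a decision. By Theorem~\ref{th:main}, this is the kind of behaviour that covers cannot describe: a private or replicable learner with small error needs $k^{\Omega(1)}$ rounds here.

\section{Discussion}

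A designer of algorithms who works with the DEC has to choose what to estimate: the whole model, the best decision, the value function, or something in between. Each such choice is a cover. For bandits, some choice is always within a polynomial of the optimum. In general, the best choice is within a polynomial of the best private learner, and it can be converted into such a learner. A lower bound on $K$, like the one in Section~\ref{s:not}, is at the same time a lower bound for private and for replicable learning.

The quantity $K$ is an infimum over covers, and we do not claim that it is easy to compute. Nor have we tried to optimize the exponents in Theorem~\ref{th:main}. For Bernoulli bandits the best exponent lies between 2 and 3, and it would be interesting to determine it. Some dependence on $C$ in Theorem~\ref{th:main} is unavoidable. Indeed, learning thresholds on $N$ points takes order $\ln N$ observations under pure privacy \cite{FX}, while under approximate privacy the dependence on $N$ is $2^{O(\log^*N)}$ \cite{BNS2}.

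What we leave open is a characterization of the unrestricted sample complexity when observations are rich. Theorem~\ref{th:not} shows that it cannot be obtained from a cover fixed in advance, however the cells are chosen.

\begin{thebibliography}{99}\small
\bibitem{BNS1} A.~Beimel, K.~Nissim, and U.~Stemmer. Characterizing the sample complexity of private learners. In {\em ITCS}, 2013.
\bibitem{BNS2} A.~Beimel, K.~Nissim, and U.~Stemmer. Private learning and sanitization: pure vs.\ approximate differential privacy. In {\em APPROX-RANDOM}, 2013.
\bibitem{BPDS} N.~Brukhim, A.~Pacchiano, M.~Dud\'ik, and R.~Schapire. On the hardness of bandit learning. arXiv:2506.14746, 2025.
\bibitem{BGH} M.~Bun, M.~Gaboardi, M.~Hopkins, R.~Impagliazzo, R.~Lei, T.~Pitassi, S.~Sivakumar, and J.~Sorrell. Stability is stable: connections between replicability, privacy, and adaptive generalization. In {\em STOC}, 2023.
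\bibitem{BKSW} M.~Bun, G.~Kamath, T.~Steinke, and Z.~S. Wu. Private hypothesis selection. In {\em NeurIPS}, 2019.
\bibitem{CFHQRX} F.~Chen, D.~J. Foster, Y.~Han, J.~Qian, A.~Rakhlin, and Y.~Xu. Assouad, Fano, and Le Cam with interaction: a unifying lower bound framework and characterization for bandit learnability. In {\em NeurIPS}, 2024. arXiv:2410.05117.
\bibitem{CR} F.~Chen and A.~Rakhlin. Decision making in changing environments: robustness, query-based learning, and differential privacy. arXiv:2501.14928, 2025.
\bibitem{EKK} H.~Esfandiari, A.~Kalavasis, A.~Karbasi, A.~Krause, V.~Mirrokni, and G.~Velegkas. Replicable bandits. In {\em ICLR}, 2023.
\bibitem{Fan} K.~Fan. Minimax theorems. {\em Proc. Nat. Acad. Sci. USA}, 39:42--47, 1953.
\bibitem{FG} V.~Feldman and B.~Ghazi. On the power of learning from $k$-wise queries. In {\em ITCS}, 2017.
\bibitem{FX} V.~Feldman and D.~Xiao. Sample complexity bounds on differentially private learning via communication complexity. In {\em COLT}, 2014.
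\bibitem{FGH} D.~J. Foster, N.~Golowich, and Y.~Han. Tight guarantees for interactive decision making with the decision-estimation coefficient. In {\em COLT}, 2023.
\bibitem{FKQR} D.~J. Foster, S.~M. Kakade, J.~Qian, and A.~Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487, 2021.
\bibitem{FRSS} D.~J. Foster, A.~Rakhlin, A.~Sekhari, and K.~Sridharan. On the complexity of adversarial decision making. In {\em NeurIPS}, 2022.
\bibitem{HW} S.~Hanneke and K.~Wang. A complete characterization of learnability for stochastic noisy bandits. arXiv:2410.09597, 2024.
\bibitem{HLM} M.~Hardt, K.~Ligett, and F.~McSherry. A simple and practical algorithm for differentially private data release. In {\em NIPS}, 2012.
\bibitem{HZ} Y.~He and X.~Zhou. Towards differentially private reinforcement learning with general function approximation. arXiv:2605.07049, 2026.
\bibitem{ILPS} R.~Impagliazzo, R.~Lei, T.~Pitassi, and J.~Sorrell. Reproducibility in learning. In {\em STOC}, 2022.
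\bibitem{JLV} R.~Jain, T.~Lee, and N.~K. Vishnoi. A quadratically tight partition bound for classical communication complexity and query complexity. arXiv:1401.4512, 2014.
\bibitem{KKMV} A.~Kalavasis, A.~Karbasi, S.~Moran, and G.~Velegkas. Statistical indistinguishability of learning algorithms. In {\em ICML}, 2023.
\bibitem{LS} T.~Lattimore and C.~Szepesv\'ari. Exploration by optimisation in partial monitoring. In {\em COLT}, 2020.
\bibitem{LWZ} H.~Liu, C.-Y. Wei, and J.~Zimmert. Decision making in hybrid environments: a model aggregation approach. arXiv:2502.05974, 2025.
\bibitem{MT} N.~Mishra and A.~Thakurta. (Nearly) optimal differentially private stochastic multi-arm bandits. In {\em UAI}, 2015.
\bibitem{Ryabko} D.~Ryabko. Universality of Bayesian mixture predictors. arXiv preprint, 2016.
\end{thebibliography}

\end{document}
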